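\documentclass[aps,pra,onecolumn,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\hS}{\hat{S}}
\newcommand{\hn}{\hat{n}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}
\title{Classical entanglement of coordinates: Artifact or invariant?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement between the transverse coordinates of a light beam can often be removed by a few lenses. We determine how much of it can survive every lossless first-order optical system. The surviving Schmidt number never exceeds $c\,(M^2+1)$, where $M^2$ is the beam propagation ratio and $c$ is an explicit function of the polarization-spatial entanglement, which grows from $9/16$ to $3/4$. The constant is optimal for every degree of polarization. We also find exact values for the GHZ beam, the W beam and all NOON beams. The results hold equally for the entanglement of two quantum modes that no Gaussian unitary can remove.
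\end{abstract}
\maketitle

\section{Introduction}

Whether a composite system is entangled depends on what one agrees to call its parts \cite{Zanardi}. For two distant particles the choice is obvious. It is less so for a single beam of light, whose parts are degrees of freedom and whose non-separability is known as \emph{classical entanglement} \cite{Spreeuw}. Aiello \emph{et al.} \cite{Aiello} gave a common description of three kinds of it: polarization-position, position-position and polarization-spatial. By counting polarization, $x$ and $y$ as three parties, they also built beams analogous to the GHZ, W and NOON states. They pointed out, however, that the division of the transverse plane into $x$ and $y$ is a matter of convention. Indeed, a vortex beam is entangled in $x$ and $y$ \cite{Chowdhury}, and two cylindrical lenses turn it into a factorable Hermite-Gauss mode \cite{Beijersbergen}.

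The purpose of this paper is to remove the convention from the theory. We minimize the Schmidt number of one coordinate over all lossless first-order optical systems and ask how large the remainder, $K_*$, can be. The answer is a single, asymptotically sharp inequality that ties $K_*$ to the quality of the beam and to its polarization-spatial entanglement.

The idea of such a minimization comes from quantum optics, where first-order systems correspond to Gaussian unitaries. Van Enk \cite{Enk} minimized entanglement over passive mode transformations for several few-photon states. Sperling \emph{et al.} \cite{Sperling} constructed states that no such transformation disentangles, and these have since been produced in the laboratory \cite{Held}. Zhao \emph{et al.} \cite{Zhao} allowed all Gaussian operations and showed that NOON states with $N\ge3$ cannot be generated by them from separable inputs. Closest to the present work, Guo \emph{et al.} \cite{Guo} minimized the negativity over Gaussian unitaries and evaluated it numerically for several families; Lachman \emph{et al.} \cite{Lachman} developed related fidelity tests. To our knowledge, the largest possible value of the minimum has not been determined. The best upper bound on $K_*$ that we know, $K_*\le\frac98M^2$, follows from the uncertainty relation of Bastiaans \cite{Bastiaans} (see \cite{Hertz} for entropic bounds). We shall see that for scalar beams the true constant is exactly one half of $9/8$.

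As a last remark, nothing below depends on the power of the beam or involves non-locality. We use Dirac's notation for mode functions only for convenience.

\section{Two types of Schmidt number}\label{sec2}

Take a paraxial beam of unit power in a given transverse plane, written in Schmidt form,
\begin{align}\label{beam}
\mathbf{U}(x,y)=\sum_{i=1}^r\sqrt{\lambda_i}\,\hat{\bm u}_i\,v_i(x,y),\qquad \Gamma=\sum_{i=1}^r\lambda_i\ket{v_i}\bra{v_i}.
\end{align}
Here $\lambda_1\ge\dots\ge\lambda_r>0$ sum to one, both $\{\hat{\bm u}_i\}$ and $\{v_i\}$ are orthonormal, and $\Gamma$ is the spatial coherence operator. A scalar beam has $r=1$. A coherent vector beam has $r\le2$ and overall degree of polarization $P=2\lambda_1-1$. We allow any finite $r$, which covers partially coherent light if $i$ labels the coherent modes. The first type of Schmidt number is
\begin{align}
K_P=1\Big/\sum_i\lambda_i^2 .
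\end{align}
It measures polarization-position and polarization-spatial entanglement, and lenses do not change it.

The second type concerns the coordinates. In dimensionless units let $a_1=(x+\partial_x)/\sqrt2$ and $a_2=(y+\partial_y)/\sqrt2$. The Hermite-Gauss modes $\ket{n_1,n_2}$ are eigenvectors of the order $\hn=a_1^\dagger a_1+a_2^\dagger a_2$. Rays are points $\alpha\in\mathbb{C}^2\simeq\mathbb{R}^4$, with $\langle\alpha,\beta\rangle=\alpha^*\cdot\beta$, and $D(\alpha)=\exp(\alpha\cdot a^\dagger-\alpha^*\cdot a)$ shifts and tilts the beam. A lossless first-order system is a real-linear map $S\in\mathrm{Sp}(4,\mathbb{R})$, namely one preserving $\im\langle\alpha,\beta\rangle$ \cite{SimonWolf}. It acts on each $v_i$ by a unitary $\hS$ with $\hS^\dagger D(\alpha)\hS=D(S^{-1}\alpha)$. We call $S$ a \emph{frame}. The \emph{passive} frames $S\in\mathrm{U}(2)$, such as rotations and mode converters, conserve the order. We define
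\begin{align}\label{Kstar}
\frac1{K(S)}=\Tr\Big[\big(\Tr_y\hS\Gamma\hS^\dagger\big)^2\Big],\qquad K_*=\inf_{S}K(S).
\end{align}
Thus $K(S)$ is the Schmidt number between $x$ and the other two parties. Exchanging $x$ and $y$ is itself a frame, so $K_*$ covers $y$ as well. If $K_P>1$ and $K_*>1$, the beam has tripartite entanglement in every frame.

We measure the quality of the beam by
\begin{align}\label{M2}
M^2=\inf_{S,\beta}\Tr\big[(\hn+1)\,D(\beta)\hS\,\Gamma\,\hS^\dagger D(\beta)^\dagger\big],
\end{align}
which is the mean of the two principal beam propagation ratios. A Gaussian beam has $M^2=1$. Finally, for $0\le g\le1$ let $t(g)\in[0,\lambda_1]$ be the solution of $\sum_i\min(\lambda_i,t)=g$, and put
\begin{align}\label{c}
w(g)=\sqrt{2g+2t(g)},\qquad c=\Big(\int_0^1w(g)\,\di g\Big)^{-2}.
\end{align}
Since $0\le t(g)\le g$, one has $9/16\le c\le9/8$.

\medskip\noindent\textbf{Result 1.} \emph{Every beam \eqref{beam} obeys}
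\begin{align}\label{main}
K_*\le c\,(M^2+1).
\end{align}
\emph{Conversely, there is a constant $C_r$, depending only on $r$, such that for any weights $\lambda_i$ and any $m\ge C_r$ some finite superposition of Hermite-Gauss modes has these weights, $M^2\le m$, and}
\begin{align}\label{converse}
K_*\ge c\,m-C_r\,m^{1/4}\sqrt{\log m}.
\end{align}

For coherent beams $w^2=3g$ when $g\le1-P$, and $w^2=4g-1+P$ otherwise. Therefore
\begin{align}\label{cP}
c=\frac{36}{\big[(3+P)^{3/2}+\sqrt3\,(1-P)^{3/2}\big]^2},
\end{align}
which rises from $9/16$ at $P=1$ to $3/4$ at $P=0$.

\medskip\noindent\textbf{Result 2.} \emph{If each $v_i$ has a definite order, the infimum in Eq.~\eqref{Kstar} is attained by a passive frame. If all the $v_i$ have the same order $N$, then}
\begin{align}\label{orderN}
K_*\le\frac{K_P}{K_P+1}\Big(N+2+\sqrt{(N+2)/2}\Big),
\end{align}
\emph{and there are scalar beams of order $N$ with $K_*\ge N/2-O(N^{3/4}\sqrt{\log N})$.}

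\section{Three steps to the optimal constant}\label{sec3}

We first express $K(S)$ as an integral over a plane of rays. Averaging over planes then gives the upper bounds, and beams with random phases give the lower bounds. The main tool is the ambiguity function $\chi(\alpha)=\Tr[\Gamma D(\alpha)]$. We use the standard formula \cite{Cahill}
\begin{align}\label{Moyal}
\Tr[AB]=\pi^{-d}\int\Tr[AD(\alpha)]\,\Tr[BD(\alpha)]^*\,\di^{2d}\alpha
\end{align}
for Hermitian trace-class operators on $d=1$ or $2$ coordinates.

\subsubsection{Frames as planes}

The ambiguity function of $\Tr_y\hS\Gamma\hS^\dagger$ at $z\in\mathbb{C}$ is $\chi(S^{-1}(z,0))$. As $z$ varies, its argument sweeps a real plane in $\mathbb{R}^4$. Let $e,f$ be a Euclidean orthonormal basis of this plane. Since $S$ preserves symplectic area, the point $\zeta_1e+\zeta_2f$ carries the measure $\di^2z=\kappa\,\di^2\zeta$, where
\begin{align}
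\kappa=|\im\langle e,f\rangle|\le1 .
\end{align}
This is the inequality behind linear non-squeezing \cite{Abbondandolo}. Equation \eqref{Moyal} now gives
\begin{align}\label{plane}
\frac1{K(S)}=\Pi(e,f):=\frac\kappa\pi\int|\chi(\zeta_1e+\zeta_2f)|^2\,\di^2\zeta .
\end{align}
Every orthonormal pair with $\kappa>0$ arises from some frame, because a symplectic basis of its plane can be completed to one of $\mathbb{R}^4$. Pairs with $\kappa=0$ have $\Pi=0$ and do not affect the supremum. Thus the non-compact group of frames is replaced by the compact set of orthonormal pairs. Passive frames correspond to the pairs $(\omega,i\omega)$ with $|\omega|=1$, and we write $h(\omega)=\Pi(\omega,i\omega)$.

Suppose that $\Gamma$ commutes with $\hn$. Then $\chi(e^{i\phi}\alpha)=\chi(\alpha)$, so that $h(\omega)=2\int_0^\infty|\chi(\varrho\omega)|^2\varrho\,\di\varrho$. In polar coordinates Eq.~\eqref{plane} becomes
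\begin{align}\label{circle}
\frac1{K(S)}=\kappa\int_0^{2\pi}h(e\cos\phi+f\sin\phi)\,\frac{\di\phi}{2\pi}\le\max_\omega h(\omega).
\end{align}
The purity in an arbitrary frame is therefore an average of passive purities, reduced by the factor $\kappa$. This proves the first claim of Result 2.

\subsubsection{The average over frames}

Now let $\Gamma$ be arbitrary. Clearly $1/K_*$ is at least the average $\bar h$ of $h$ over the unit sphere of $\mathbb{R}^4$. That sphere has area $2\pi^2$, hence
\begin{align}\label{avg}
\bar h=\frac1{\pi^2}\int\frac{|\chi(\alpha)|^2}{|\alpha|^2}\,\di^4\alpha=\int_0^\infty I_s\,\di s,\qquad
I_s=\frac1{\pi^2}\int|\chi(\alpha)|^2e^{-s|\alpha|^2}\di^4\alpha .
\end{align}
We treat the ranges $s>1$ and $s<1$ separately. Both use the Gaussian integral
\begin{align}\label{gauss}
\int e^{-|\beta|^2/s}\,e^{2i\im\langle\beta,\alpha\rangle}\,\di^4\beta=(\pi s)^2e^{-s|\alpha|^2}.
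\end{align}

For a probability density $Q$ on $\mathbb{R}^4$, let $\widetilde Q(\alpha)=\int Q(\beta)e^{2i\im\langle\beta,\alpha\rangle}\di^4\beta$. Its four-dimensional Coulomb energy is
\begin{align}\label{coulomb}
\cE[Q]=\iint\frac{Q(\beta)Q(\gamma)}{|\beta-\gamma|^2}\,\di^4\beta\,\di^4\gamma=\frac1{\pi^2}\int\frac{|\widetilde Q(\alpha)|^2}{|\alpha|^2}\,\di^4\alpha .
\end{align}
The two forms agree by Eq.~\eqref{gauss}, on writing $|\alpha|^{-2}=\int_0^\infty e^{-s|\alpha|^2}\di s$. Choose for $Q$ the Husimi function $\pi^{-2}\bra{0,0}D(\beta)^\dagger\Gamma D(\beta)\ket{0,0}$. It satisfies $|\widetilde Q|^2=|\chi|^2e^{-|\alpha|^2}$ and $\int|\beta|^2Q\,\di^4\beta=\langle\hn\rangle+2$ \cite{Cahill}. Consequently
\begin{align}\label{high}
\int_1^\infty I_s\,\di s=\cE[Q].
\end{align}

For $s<1$, denote by $\chi_i$, $Q_i$ and $I^{(i)}_s$ the same quantities for the single mode $v_i$. Applying Eq.~\eqref{Moyal} to $\Gamma$ and $D(\beta)\Gamma D(\beta)^\dagger$ gives
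\begin{align}\label{dual}
\frac1{\pi^2}\int|\chi(\alpha)|^2e^{2i\im\langle\beta,\alpha\rangle}\di^4\alpha
=\sum_{i,j}\lambda_i\lambda_j|\bra{v_i}D(\beta)\ket{v_j}|^2\ge\sum_i\lambda_i^2|\chi_i(\beta)|^2 .
\end{align}
For $r=1$ this is an equality, the self-transform property of radar theory \cite{Sussman}. A related symmetry is used for lossy states in Ref.~\cite{Lupu}. Multiply Eq.~\eqref{dual} by $(\pi s)^{-2}e^{-|\beta|^2/s}$ and integrate over $\beta$. The result is $I_s\ge s^{-2}\sum_i\lambda_i^2I^{(i)}_{1/s}$. Integrating over $0<s<1$ and using Eq.~\eqref{high} for each mode, we obtain
\begin{align}\label{key}
\frac1{K_*}\ge\bar h\ge\cE[Q]+\sum_i\lambda_i^2\,\cE[Q_i].
\end{align}
For a scalar beam we have found the exact identity $\bar h=2\,\cE[Q]$. This is the origin of the factor of two.

It remains to solve a problem of electrostatics. The second form in Eq.~\eqref{coulomb} shows that $\cE$ is convex and invariant under $\mathrm{O}(4)$, so averaging a density over $\mathrm{O}(4)$ cannot increase its energy. By Newton's theorem in $\mathbb{R}^4$ \cite{LiebLoss}, the spherical mean of $|\beta-\gamma|^{-2}$ is $1/\max(|\beta|^2,|\gamma|^2)$. Hence, if $u,u'$ are independent copies of $|\beta|^2$, with distribution function $F$,
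\begin{align}\label{newton}
\cE[Q]\ge\mathbb{E}\,\frac1{\max(u,u')}=\int_0^\infty\frac{F(u)^2}{u^2}\,\di u .
\end{align}
Let $F_i$ be the distribution function belonging to $Q_i$, and put $G_i=\lambda_iF_i$. Then $F=\sum_iG_i$ and
\begin{align}\label{J}
\frac1{K_*}\ge J:=\int_0^\infty\Big[F(u)^2+\sum_iG_i(u)^2\Big]\frac{\di u}{u^2}.
\end{align}

Among numbers $0\le G_i\le\lambda_i$ with sum $g$, the sum of squares is smallest for $G_i^\circ=\min(\lambda_i,t(g))$. Indeed,
\begin{align}
G_i^2-(G_i^{\circ})^2\ge2G_i^\circ(G_i-G_i^\circ)\ge2t(g)\,(G_i-G_i^\circ),
\end{align}
and the last expression sums to zero. The minimum has derivative $2t(g)$ with respect to $g$, so the bracket in Eq.~\eqref{J} is at least $\int_0^{F(u)}w(g)^2\di g$. Let $u(g)=\inf\{u:F(u)\ge g\}$, whose integral over $[0,1]$ is the mean $\langle\hn\rangle+2$. Exchanging the integrals and applying the Cauchy-Schwarz inequality, we find
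\begin{align}\label{CS}
J\ge\int_0^1\frac{w(g)^2}{u(g)}\,\di g\ge\frac{\big(\int_0^1w\,\di g\big)^2}{\int_0^1u(g)\,\di g}=\frac1{c\,(\langle\hn\rangle+2)} .
\end{align}
Neither $K_*$ nor the weights change under $\hS$ or $D(\beta)$. Taking the infimum in Eq.~\eqref{M2} therefore proves Eq.~\eqref{main}.

If all the $v_i$ have order $N$, then $Q_i(\beta)$ is $|\beta|^{2N}e^{-|\beta|^2}$ times a function of direction. Every $F_i$ is then the Gamma distribution with mean and variance $N+2$, and
\begin{align}
\mathbb{E}\max(u,u')=N+2+\tfrac12\mathbb{E}|u-u'|\le N+2+\sqrt{(N+2)/2}.
\end{align}
Equations \eqref{key} and \eqref{newton}, with Jensen's inequality, give Eq.~\eqref{orderN}.

\subsubsection{Beams that are entangled in every frame}

The construction adapts the theory of random states \cite{Lubkin,Hayden,Aubrun}. Take probability distributions $p_1,\dots,p_r$ with disjoint supports in $\{0,\dots,N\}$, and set
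\begin{align}\label{random}
\ket{v_i}=\sum_{k=(n_1,n_2)}\sqrt{\frac{p_i(n)}{n+1}}\;z_k\,\ket{n_1,n_2},\qquad n=n_1+n_2 ,
\end{align}
where the $z_k$ are independent and uniform on $\{(\pm1\pm i)/\sqrt2\}$. These modes are exactly orthonormal. Let $p=\sum_i\lambda_ip_i$, $b_k^2=p(n)/(n+1)$ and $b=\max_kb_k$. Define
\begin{align}
B[p]=\sum_{n,n'}\frac{p(n)p(n')}{1+\max(n,n')},\qquad J_0=B[p]+\sum_i\lambda_i^2B[p_i].
\end{align}
We claim that, with probability above $1/2$ and for an absolute constant $C$,
\begin{align}\label{claim}
K_*^{-1/4}\le J_0^{1/4}+C\,b\sqrt{\log(N+2)} .
\end{align}

\emph{The mean in one frame.} Let $X_x$ and $X_y$ swap the $x$ and the $y$ coordinates of two copies of the beam, and let $X=X_xX_y$. Write $\bar\Gamma_i=\mathbb{E}\ket{v_i}\bra{v_i}$ and $\bar\Gamma=\mathbb{E}\,\Gamma$. Since $\mathbb{E}z_k=\mathbb{E}z_k^2=0$ and $|z_k|=1$,
\begin{align}
\mathbb{E}[\Gamma\otimes\Gamma]=\bar\Gamma\otimes\bar\Gamma+\sum_i\lambda_i^2(\bar\Gamma_i\otimes\bar\Gamma_i)X-\sum_kb_k^4\,\ket{k}\bra{k}\otimes\ket{k}\bra{k}.
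\end{align}
To obtain $\mathbb{E}[1/K(S)]$, conjugate with $\hS\otimes\hS$, which commutes with $X$, and take the trace against $X_x$. The last sum contributes purities with a minus sign, so it may be dropped:
\begin{align}\label{mean}
\mathbb{E}\frac1{K(S)}\le\Tr\big[(\Tr_y\hS\bar\Gamma\hS^\dagger)^2\big]+\sum_i\lambda_i^2\Tr\big[(\Tr_x\hS\bar\Gamma_i\hS^\dagger)^2\big].
\end{align}
The operators $\bar\Gamma$ and $\bar\Gamma_i$ are functions of $\hn$, hence unchanged by passive frames. By Eq.~\eqref{circle}, each term is largest for $S=1$. There $\Tr_y\bar\Gamma$ has eigenvalues $\sum_{n\ge j}p(n)/(n+1)$, $j=0,1,\dots$, whose squares sum to $B[p]$. The same holds for each $\bar\Gamma_i$. Thus $\mathbb{E}[1/K(S)]\le J_0$ for every $S$.

\emph{Fluctuations.} We use Theorem 6.10 of Ref.~\cite{BLM}: if $\ell$ is convex and $\Lambda$-Lipschitz on $[0,1]^d$, and its arguments are independent, then $\Pr(\ell>\mathbb{E}\ell+\tau)\le e^{-\tau^2/2\Lambda^2}$. Regard the output field as a matrix whose rows are labelled by $x$. Its Schatten $4$-norm is $\ell=K(S)^{-1/4}$. The matrix is linear in $z=(z_k)$, so $\ell$ is a seminorm of $z$. It is bounded by the Hilbert-Schmidt norm, hence by $b\|z\|$. Rescaling the real and imaginary parts of the $z_k$ to $[0,1]$ gives $\Lambda=\sqrt2\,b$. Moreover, $\mathbb{E}\ell\le(\mathbb{E}\ell^4)^{1/4}$. For each fixed pair $(e,f)$, therefore,
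\begin{align}\label{tail}
\Pr\big[\Pi(e,f)^{1/4}>J_0^{1/4}+\tau\big]\le e^{-\tau^2/4b^2}.
\end{align}

\emph{All frames at once.} Put $R=2\sqrt{N+4}$. Any $\Gamma$ supported on orders up to $N$ satisfies
\begin{align}\label{decay}
|\nabla\chi|\le R,\qquad|\chi(\alpha)|\le\min\big(1,R^4/|\alpha|^4\big).
\end{align}
The first bound follows by differentiating $D(\alpha+\epsilon\eta)=D(\epsilon\eta/2)D(\alpha)D(\epsilon\eta/2)$ at $\epsilon=0$, because $\|(\eta\cdot a^\dagger-\eta^*\cdot a)v_i\|\le2|\eta|\sqrt{N+1}$. For the second, let $A=\alpha^*\cdot a/|\alpha|$, so that $[A,D(\alpha)]=|\alpha|D(\alpha)$. Four commutators express $|\alpha|^4D(\alpha)$ as a sum of sixteen terms $\pm A^jD(\alpha)A^{4-j}$. Each has expectation at most $(N+4)^2$ in modulus.

Let two orthonormal pairs lie within distance $\delta$ in $\mathbb{R}^8$. Their values of $\kappa$ differ by at most $2\delta$. The two arguments of $\chi$ in Eq.~\eqref{plane} both have length $|\zeta|$, and they differ by at most $\delta|\zeta|$. Integrating the bounds \eqref{decay} gives
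\begin{align}
|\Pi(e,f)-\Pi(e',f')|\le\tfrac83R^2\delta+\tfrac{16}3R^4\delta\le8R^4\delta .
\end{align}
Choose $\delta=R^{-12}$. The right side is then below $(N+4)^{-4}$. This is less than $b^4$, since the $b_k^2$ sum to one and there are at most $(N+1)^2$ of them. By comparing volumes, the orthonormal pairs have a $\delta$-net with at most $(4/\delta)^8$ elements. Take $\tau=2b\sqrt{1+8\log(4/\delta)}$ in Eq.~\eqref{tail}. With probability at least $1-1/e$, the bound $\Pi^{1/4}\le J_0^{1/4}+\tau$ holds on the whole net. Then $\Pi^{1/4}\le J_0^{1/4}+\tau+b$ for all pairs, which proves Eq.~\eqref{claim}.

\emph{Choice of the orders.} For $r=1$ and $p$ concentrated at $N$, one has $J_0=2/(N+1)$ and $b=(N+1)^{-1/2}$. Equation \eqref{claim} then completes the proof of Result 2.

For Result 1 we take the distributions that give equality in Eq.~\eqref{CS}. Define $F$ by $u(g)=\sqrt c\,w(g)$, and set $\lambda_iF_i=\min(\lambda_i,t(F))$. Then $F$ has mean $1$ and support in $[0,3]$, and $J=1/c$. From $u^2=2c\,[g+t(g)]$, with $t$ increasing, we also get
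\begin{align}\label{density}
\lambda_i\,\di F_i\le\di F\le u\,\di u/c .
\end{align}
Let $L=m-r-1$. Draw $u$ from $F_i$, and let $p_i$ be the law of the smallest integer $n\ge Lu$ that is congruent to $i$ modulo $r$. The supports are disjoint, and $Lu\le n<Lu+r$. It follows that
\begin{align}
M^2\le\langle\hn\rangle+1\le m,\qquad N\le3m,\qquad J_0\le\frac JL=\frac1{cL}.
\end{align}
By Eq.~\eqref{density}, $\lambda_ip_i(n)\le rn/(cL^2)$, so $b^2\le2r/L^2$. Equation \eqref{claim} now yields
\begin{align}
K_*\ge cL\,\Big[1+O\big(\sqrt r\,L^{-3/4}\sqrt{\log m}\big)\Big]^{-4},
\end{align}
which is Eq.~\eqref{converse}. For a scalar beam $F(u)\propto u^2$ on its support. The recipe is then simply to superpose all Hermite-Gauss modes up to order about $3m/2$, with essentially equal amplitudes and random phases.

\subsubsection{Comparison}

The pair $(K_P,K_*)$ separates the three prototypes of Ref.~\cite{Aiello}, if their spots are taken to be round Gaussians. Two spots with the same polarization factorize once an axis is laid through their centers, so they give $(1,1)$. Two distant spots with orthogonal polarizations give nearly $(2,1)$, because the coordinate perpendicular to their separation factors out. The radially polarized beam has $\Gamma=\frac12(\ket{1,0}\bra{1,0}+\ket{0,1}\bra{0,1})$. Here $h\equiv1/2$, and Result 2 gives $(2,2)$. In Ref.~\cite{Aiello} the last two cases are distinguished by whether the two polarization components overlap. That distinction is lost in the far field, where the two spots merge, whereas no first-order system can erase the difference in $K_*$.

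These kinds of entanglement are also linked. By Eq.~\eqref{cP}, maximal polarization-spatial entanglement raises the attainable $K_*$ at given large $M^2$ by a factor $4/3$. For $r$ equal weights, Eq.~\eqref{c} gives $c=\frac98\,r/(r+1)$. Bastiaans' constant $9/8$ is thus approached only in the limit of incoherent light. Similarly, a scalar beam of order $N$ can have Schmidt number $N+1$ in one frame, but asymptotically it can keep only half of this in all frames.

In quantum language, a scalar beam is a pure two-mode state and $\log K$ is its R\'enyi-2 entanglement. For any such state with mean photon number $\bar n$, Eq.~\eqref{CS} shows that a phase shifter and a beam splitter can bring $K$ down to $\frac9{16}(\bar n+2)$. For the states \eqref{random}, no Gaussian unitary does asymptotically better. The quantity $E_{\rm NG}$ of Ref.~\cite{Guo} is, for pure states, the infimum over frames of $(\sum_j\sqrt{q_j})^2$, where $q_j$ are the Schmidt weights. R\'enyi entropies decrease with their order, so $E_{\rm NG}\ge K_*$. Hence a value $E_{\rm NG}\ge d$ can be reached with $(16/9+o(1))\,d$ photons on average.

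\section{Outlook: three parties and NOON beams in every frame}

Result 2 also makes exact calculations possible. Up to phases acting separately on $x$ and $y$ before and after it, a passive frame is a rotation by an angle $\vartheta/2$, with $0\le\vartheta\le\pi$. We write $\mu=\cos(\vartheta/2)$, $\nu=\sin(\vartheta/2)$ and $\xi=\sin^2\vartheta$. For modes of definite order, the reduced operator in a passive frame is diagonal in the Hermite-Gauss basis. We now examine the beams proposed in Ref.~\cite{Aiello}.

\subsection{GHZ beam}

This beam is $(\bm e_H\ket{0,0}+\bm e_V\ket{1,1})/\sqrt2$. A passive frame leaves $\ket{0,0}$ alone and gives $\ket{1,1}$ the weights $(\xi/2,1-\xi,\xi/2)$ on $n_1=0,1,2$. Hence
\begin{align}
h=\Big(\frac12+\frac\xi4\Big)^2+\Big(\frac{1-\xi}2\Big)^2+\Big(\frac\xi4\Big)^2=\frac12-\frac\xi4+\frac{3\xi^2}8 .
\end{align}
The maximum is $5/8$, at $\xi=1$, and so $K_*=8/5$. The beam is tripartite in every frame, although less entangled than the radially polarized one.

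\subsection{W beam}

This beam is $[\bm e_H(\ket{0,1}+\ket{1,0})+\bm e_V\ket{0,0}]/\sqrt3$. A rotation by $45^\circ$ turns it into $(\sqrt2\,\bm e_H\ket{1,0}+\bm e_V\ket{0,0})/\sqrt3$, in which $y$ factors out. Thus $K_*=1$, and its tripartite character comes from the choice of axes.

\subsection{NOON beams}

For the scalar beam $(\ket{N,0}+e^{iN\theta}\ket{0,N})/\sqrt2$ we shall show that
\begin{align}\label{NOON}
K_*=1\ \ (N=1,2),\qquad K_*=\frac85\ \ (N=3),\qquad K_*=\frac{32}{19}\ \ (N=4),\qquad K_*=2\ \ (N\ge5).
\end{align}
In a passive frame the Schmidt weights are
\begin{align}
q_j=\frac12\binom Nj\,\big|\mu^{N-j}\nu^j+(-1)^je^{i\varphi}\nu^{N-j}\mu^j\big|^2,\qquad j=0,\dots,N,
\end{align}
where the free phase $\varphi$ absorbs $\theta$. Put $\sigma_N=4^{-N}\binom{2N}N$, which decreases with $N$. We need $\sum_j\binom Nj^2=4^N\sigma_N$ and the two sums
\begin{align}
\sum_j\binom Nj^2\mu^{4(N-j)}\nu^{4j}&=\frac1\pi\int_0^\pi(1-\xi\sin^2\phi)^N\di\phi=:T_N(\xi),\\
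\sum_j(-1)^j\binom Nj^2\mu^{2(N-j)}\nu^{2j}&=\mathsf P_N(\cos\vartheta).
\end{align}
The first is Parseval's identity for $(\mu^2+\nu^2e^{2i\phi})^N$, and the second is a standard form of the Legendre polynomial. Squaring and summing the $q_j$ gives
\begin{align}\label{hNOON}
h=\tfrac12T_N(\xi)+\big(\tfrac12+\cos^2\varphi\big)\sigma_N\xi^N+\frac{1+(-1)^N}{2^N}\,\xi^{N/2}\,\mathsf P_N(\cos\vartheta)\cos\varphi .
\end{align}
The function $T_N$ is convex, with $T_N(0)=1$ and $T_N(1)=\sigma_N$. In particular, $h=1/2$ at $\xi=0$.

For odd $N$ the last term vanishes and $h$ is convex in $\xi$. Therefore $\max h=\max(1/2,2\sigma_N)$. This equals $1$ for $N=1$ and $5/8$ for $N=3$. It equals $1/2$ for $N\ge5$, since $2\sigma_5=63/128$.

For $N=2$, the choice $\xi=1$, $\varphi=\pi$ gives $h=1$. For even $N\ge6$, use $|\mathsf P_N|\le1$ and $|\cos\varphi|\le1$. The resulting upper bound is convex in $\xi$. It equals $1/2$ at $\xi=0$, and at $\xi=1$ it is $2\sigma_N+2^{1-N}\le494/1024<1/2$.

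For $N=4$ the last term in Eq.~\eqref{hNOON} is $\xi^2y\cos\varphi/64$, with $y=35\xi^2-40\xi+8$. On $[0,1]$ we have $|\xi y|\le3$. The upper bound follows from $3-\xi y=(1-\xi)(35\xi^2-5\xi+3)$. The lower bound holds because $y\ge-24/7$ everywhere and $y\ge-1$ for $\xi\ge7/8$. Replacing the last term by $3\xi/64$ again gives a convex upper bound. Its maximum is $2\sigma_4+3/64=19/32$, and $h$ attains this value at $\xi=1$, $\varphi=0$. This proves Eq.~\eqref{NOON}.

For $N\ge5$ the original frame has two equal Schmidt weights, and no frame has $K<2$. It follows that the minimum over all Gaussian unitaries of every R\'enyi entanglement entropy of order at most two, including the von Neumann entropy, is exactly one bit. In particular $E_{\rm NG}=2$ for all $N\ge5$, without the numerical optimization of Ref.~\cite{Guo}.

\section{Summary}

Classical entanglement between coordinates has a part that depends on the choice of axes and lenses, and a part $K_*$ that does not. We have shown that $K_*\le c\,(M^2+1)$, with $c$ fixed explicitly by the polarization-spatial entanglement, and that no smaller constant is possible. For beams made of modes of definite order, mode converters are as effective as arbitrary first-order systems. This gave the exact invariant entanglement of the radially polarized, GHZ, W and NOON beams. The general bound is sharp for large $M^2$, and the beams that reach it are chosen at random. Its best form at small $M^2$, a deterministic construction, and the optimal constant for the von Neumann entropy remain open.

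\end{document}
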